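\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{dirichlet}{Dirichlet's theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fmin}{\mathcal{F}^{\min}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\title[Minimal ramification without class field theory]
{On minimal ramification for $\ell$-groups\\ without class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a prime. Kisilevsky and Sonn introduced a family of finite
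$\ell$-groups having minimally ramified realizations over global fields. They
proved that it contains the cyclic $\ell$-groups and is closed under direct
products, regular wreath products and rank-preserving quotients. We give a
short proof of their theorem, for every global field of characteristic
different from $\ell$, which uses neither class field theory nor group
cohomology. One computation with inertia groups handles both the wreath
products and the cyclic groups. The arithmetic input is Dirichlet's theorem on
primes in ideal classes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite $\ell$-group and $L/\Q$ a tamely ramified Galois extension
with group $G$. The inertia groups of $L/\Q$ are cyclic, and together they
generate $G$, because $\Q$ has no nontrivial unramified extension. Those above
a given rational prime are conjugate, so they have the same image in the
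Frattini quotient $G/\Phi(G)$. Hence at least $\rank(G)$ primes ramify, where
$\rank(G)$ is the least size of a generating set. The \emph{minimal
ramification problem} asks whether this bound is attained for every $G$.

For odd $\ell$, upper bounds for the number of primes needed come from the
Scholz--Reichardt method (Serre \cite{SerreT}, Plans \cite{Plans}). Kisilevsky
and Sonn \cite{KS} solved the problem, for all $\ell$, for the family
$\cG(\ell)$ of groups built from cyclic $\ell$-groups by direct products,
regular wreath products and rank-preserving quotients. They deduced this from
a theorem over arbitrary global fields, which is Theorem 1 below. Neftin
\cite{Neftin} then identified $\cG(\ell)$ with the family of semiabelian
$\ell$-groups.

The proof in \cite{KS} has two substantial steps. The first finds a cyclic
extension of a global field $K$ with a single ramified prime, which is totally
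ramified. This extension is taken inside a ray class field. Its existence rests
on the Splitting Lemma of \cite{KS06}, which involves an auxiliary field made
from the units and a basis of the $\ell$-class group of $K$. The second step
realizes wreath products. It uses a lemma on linear disjointness, the
classification of group extensions with nonabelian kernel, and the vanishing
of $H^2$ for induced modules. The later treatments by Kisilevsky, Neftin and
Sonn \cite{KNS} and by De Witt \cite{DeWitt} need only wreath products $C\wr G$
with $C$ cyclic, and they keep the Splitting Lemma. For number fields, cyclic
extensions with prescribed ramification are also provided by the theorem of
Gras and Munnier \cite{GM}, of which Hajir, Maire and Ramakrishna \cite{HMR}
gave a short proof in prime degree. All these arguments use class field theory.

In this paper we obtain both steps from one lemma. If $F/K$ is Galois with
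group $G$, a homomorphism from the absolute Galois group of $F$ to a group $H$
induces, by an explicit formula, a homomorphism from that of $K$ to $H\wr G$.
The images of the inertia groups can be read off from the formula, and this
settles the case of wreath products. For a cyclic group, we take $F$ to contain
the relevant roots of unity and adjoin a root of a prime element of $F$. We
induce the resulting Kummer character to $K$ and multiply the coordinates. The
prime element is supplied by Dirichlet's theorem, which does not depend on
class field theory (see Remark 1).

The tools are classical. The formula is that of the Krasner--Kaloujnine
embedding \cite{KK}, and the product of its coordinates is the transfer. The
descent of cyclic extensions from Kummer extensions is also an old device (see
Remark 2). The idea of placing each new ramified prime above a prime that splits
completely in the field already constructed is due to Kisilevsky and Sonn, and
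our treatment of direct products and quotients is essentially theirs. What we
have not found in the literature is the use of these tools to replace the two
steps described above.

\section*{Minimally ramified $\ell$-extensions by induction and transfer}

Let $G$ and $H$ be finite groups. The regular \emph{wreath product} $H\wr G$
consists of the pairs $(f,g)$, where $f\colon G\to H$ is a function and
$g\in G$, with multiplication
\[
(f,g)(f',g')=\bigl(x\mapsto f(x)f'(g^{-1}x),\ gg'\bigr).
\]
We call $f(x)$ the coordinate of $(f,g)$ at $x$. We identify $H$ with the group
of pairs $(f,1)$ whose coordinates at all $x\ne1$ are trivial. Multiplying the
coordinates gives a homomorphism
\[
\rho\colon H\wr G\to H^{\mathrm{ab}},\qquad \rho(f,g)=\prod_{x\in G}f(x).
\]

\begin{proposition}[cf.\ Ribes--Wong \cite{RW}]
For finite $\ell$-groups $G$ and $H$,
\[
\rank(H\wr G)\ \ge\ \rank(G\times H)=\rank(G)+\rank(H).
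\]
\end{proposition}

\begin{proof}
By Burnside's basis theorem, a finite $\ell$-group $X$ has rank
$\dim\Hom(X,\mathbb F_\ell)$. The map $(f,g)\mapsto(g,\rho(f,g))$ takes
$H\wr G$ onto $G\times H^{\mathrm{ab}}$.
\end{proof}

From now on $k$ is a global field and $\ell$ is a prime other than its
characteristic. Archimedean places may be counted as primes (with the
decomposition group as inertia group) or ignored. The proofs are valid under
either convention.

Following \cite{KS}, we say that a finite $\ell$-group $G$ belongs to $\Fmin$
if the following holds. For each finite separable extension $K/k$ and each
finite set $S$ of primes of $k$, there is a Galois extension $L/K$ with group
$G$ such that, if $R$ is the set of primes of $K$ ramified in $L$, then
\begin{enumerate}
\item[1.] $|R|=\rank(G)$;
\item[2.] no two primes of $R$ lie over the same prime of $k$;
\item[3.] no prime of $R$ lies over a prime of $S$;
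\item[4.] every prime of $k$ below $R$ splits completely in $K$;
\item[5.] the only unramified extension of $K$ inside $L$ is $K$.
\end{enumerate}

\begin{theorem}[Kisilevsky--Sonn {\cite[Theorem 1]{KS}}]\leavevmode
\begin{enumerate}
\item[a)] Every finite cyclic $\ell$-group belongs to $\Fmin$.
\item[b)] If $G$ and $H$ belong to $\Fmin$, so does $G\times H$.
\item[c)] If $G$ belongs to $\Fmin$, so does $G/N$ for every normal subgroup
$N$ of $G$ with $N\subseteq\Phi(G)$.
\item[d)] If $G$ and $H$ belong to $\Fmin$, so does $H\wr G$.
\end{enumerate}
\end{theorem}

Taking $k=K=\Q$ and $S=\{\ell,\infty\}$ gives the result quoted in the
introduction.

\begin{corollary}[\cite{KS}]
Each $G\in\cG(\ell)$ is the Galois group of a tamely ramified extension of $\Q$
in which exactly $\rank(G)$ primes ramify.
\end{corollary}

We first restate the definition of $\Fmin$ in terms of homomorphisms. Fix a
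separable closure $\bar k$ of $k$. Below, $K$ and $F$ are finite extensions of
$k$ in $\bar k$, we write $\Gamma_K=\Gal(\bar k/K)$, and homomorphisms are
continuous. For a prime $w$ of $\bar k$, let $I_w\subseteq\Gamma_k$ be its
inertia group. Its inertia group over $K$ is then $I_w\cap\Gamma_K$. For a
homomorphism $\varphi$ from $\Gamma_K$ to a finite group $G$, put
\begin{align*}
R(\varphi)&=\{\,w|_K:\ \varphi(I_w\cap\Gamma_K)\neq1\,\},\\
T(\varphi)&=\text{the subgroup of $G$ generated by all the }
\varphi(I_w\cap\Gamma_K).
\end{align*}
For any homomorphism $\alpha\colon G\to G'$ of finite groups we have
\begin{equation}\label{eq:comp}
R(\alpha\varphi)\subseteq R(\varphi),\qquad
T(\alpha\varphi)=\alpha(T(\varphi)).
\end{equation}
Call $\varphi$ \emph{$S$-admissible} if $T(\varphi)=G$, if
$|R(\varphi)|\le\rank(G)$, and if $R(\varphi)$ satisfies conditions 2--4. Note
that conditions 2--4 pass to subsets.

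\begin{lemma}
A finite $\ell$-group $G$ belongs to $\Fmin$ if and only if for all $K$ and $S$
there is an $S$-admissible homomorphism $\varphi\colon\Gamma_K\to G$.
\end{lemma}

\begin{proof}
Given any $\varphi\colon\Gamma_K\to G$, let $L$ be the fixed field of its
kernel. Then $R(\varphi)$ is the set of primes of $K$ ramified in $L$, and the
fixed field of $T(\varphi)$ is the largest unramified subextension of $L/K$. So
$T(\varphi)=G$ says exactly that $\varphi$ is onto and that condition 5 holds.
This proves necessity.

For sufficiency it remains to obtain equality in condition 1. Enlarge $S$ to
contain the archimedean primes and the primes over $\ell$, if there are any, and
let $\varphi$ be $S$-admissible. Then $L/K$ is tame, so the inertia groups above
each prime of $R(\varphi)$ are cyclic and conjugate. Hence the abelian group
$G/\Phi(G)$ is generated by $|R(\varphi)|$ elements, and
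$|R(\varphi)|\ge\rank(G)$.
\end{proof}

The next lemma will give both a) and d).

\begin{lemma}
Let $F/K$ be Galois with group $G$, let $H$ be a finite group, and let
$\psi\colon\Gamma_F\to H$ be a homomorphism with $T(\psi)=H$. Suppose that the
primes of $R(\psi)$ lie over pairwise distinct primes $\fq_1,\dots,\fq_r$ of
$K$, all split completely in $F$. Then the restriction map $\Gamma_K\to G$
lifts to a homomorphism $\Psi\colon\Gamma_K\to H\wr G$ such that
\begin{enumerate}
\item[(i)] $T(\Psi)\supseteq H$;
\item[(ii)] every prime of $R(\Psi)$ is one of the $\fq_i$ or ramifies in $F$;
\item[(iii)] every prime of $R(\rho\Psi)$ is one of the $\fq_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar\gamma\in G$ for the restriction of $\gamma\in\Gamma_K$. Choose a
lift $t_x\in\Gamma_K$ of each $x\in G$, with $t_1=1$, and define
\[
\Psi(\gamma)=(f_\gamma,\bar\gamma),\qquad
f_\gamma(x)=\psi\bigl(t_x^{-1}\,\gamma\,t_{\bar\gamma^{-1}x}\bigr).
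\]
The argument of $\psi$ restricts to $1$ in $G$, so it lies in $\Gamma_F$. We
have $f_{\gamma\delta}(x)=f_\gamma(x)f_\delta(\bar\gamma^{-1}x)$, so $\Psi$ is a
(continuous) homomorphism. Suppose that $\gamma\in I_w\cap\Gamma_F$, and put
$\fQ=w|_F$. Then $f_\gamma(x)=\psi(t_x^{-1}\gamma t_x)$, and
$t_x^{-1}\gamma t_x$ lies in the inertia group of $t_x^{-1}w$, a prime above
$x^{-1}\fQ$. Therefore
\begin{equation}\label{eq:key}
f_\gamma(x)=1\quad\text{unless}\quad x^{-1}\fQ\in R(\psi).
\end{equation}

(i) Let $\gamma\in I_w\cap\Gamma_F$ with $\fQ=w|_F\in R(\psi)$. For $x\ne1$ the
prime $x^{-1}\fQ$ lies over the same $\fq_i$ as $\fQ$, and differs from $\fQ$
because $\fq_i$ splits completely. So it is not in $R(\psi)$. By \eqref{eq:key},
$\Psi(\gamma)=\psi(\gamma)\in H$. These elements generate $T(\psi)=H$.

(ii) and (iii) Let $\gamma\in I_w\cap\Gamma_K$, where $w$ lies over none of the
$\fq_i$, and let $d$ be the order of $\bar\gamma$. Applying \eqref{eq:key} to
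$\gamma^d\in I_w\cap\Gamma_F$ gives $\Psi(\gamma)^d=1$. If $w|_K$ is unramified
in $F$, then $d=1$, which proves (ii). In general, the coordinate of
$\Psi(\gamma)^d$ at $x$ is
\[
f_\gamma(x)\,f_\gamma(\bar\gamma^{-1}x)\cdots f_\gamma(\bar\gamma^{1-d}x)=1.
\]
Thus the product of $f_\gamma$ over each coset $\langle\bar\gamma\rangle x$ is
trivial in $H^{\mathrm{ab}}$. Multiplying over the cosets gives
$\rho\Psi(\gamma)=1$, which proves (iii).
\end{proof}

We will also use the following classical result (Hecke \cite{Hecke}; see
Neukirch \cite[VII, \S13]{Neukirch} for number fields and Rosen
\cite[Chapter 9]{Rosen} for function fields). Its proof is recalled in Remark 1.

\begin{dirichlet}
Let $F$ be a global field and $n$ a positive integer. The following set of
primes $\fP$ of $F$ has positive Dirichlet density:
\begin{itemize}
\item if $F$ is a number field, the prime ideals $\fP=(\pi)$ with $\pi$ totally
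positive and $\pi\equiv1\pmod n$;
\item if $F$ is a function field, the primes $\fP$ such that
$\fP=\operatorname{div}(\pi)+nD$ for some $\pi\in F^*$ and some divisor $D$.
\end{itemize}
\end{dirichlet}

\begin{proof}[\bf Proof of Theorem 1]
Fix $K$ and $S$. By Lemma 1, it suffices in each case to find an $S$-admissible
homomorphism from $\Gamma_K$ to the group in question.

\smallskip
a) The trivial group is clear, so let $m>1$ be a power of $\ell$. Let $F$ be a
finite Galois extension of $k$ containing $K$ and the group $H=\mu_m$ of $m$th
roots of unity. The primes of $F$ of residue degree greater than $1$ over $k$
have density zero. Hence Dirichlet's theorem, with $n=m^3$, provides $\fP$ and
$\pi$ such that $\fP$ lies over a prime of $k$ which is outside $S$ and splits
completely in $F$. Consider the Kummer character
\[
\psi\colon\Gamma_F\to H,\qquad
\psi(\gamma)=\gamma(\sqrt[m]{\pi})/\sqrt[m]{\pi}.
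\]
Since $v_\fP(\pi)\equiv1\pmod m$, the prime $\fP$ has ramification index $m$ in
$F(\sqrt[m]{\pi})$. No other prime ramifies. Indeed, in a number field $\pi$ is
a local $m$th power at the archimedean primes, by positivity, and at the primes
over $\ell$, by Hensel's lemma, since $|1-\pi|<|m|^2$ there. At each remaining
prime, in either kind of field, $m$ is a unit and $\pi$ is a unit times an
$m$th power. So $T(\psi)=H$ and $R(\psi)=\{\fP\}$.

Apply Lemma 2 to $F/K$ and $\psi$, and consider
$\rho\Psi\colon\Gamma_K\to H^{\mathrm{ab}}=H$. By (i) and \eqref{eq:comp} we have
$T(\rho\Psi)=H$, and by (iii) we have $R(\rho\Psi)\subseteq\{\fP|_K\}$. Thus
$\rho\Psi$ is $S$-admissible.

\smallskip
For the other three parts, choose an $S$-admissible
$\varphi\colon\Gamma_K\to G$. Let $S'$ consist of $S$ and the primes of $k$
below $R(\varphi)$.

\smallskip
b) Choose an $S'$-admissible $\psi\colon\Gamma_K\to H$ and put
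$\theta=(\varphi,\psi)$. Every inertia group $I$ in $\Gamma_K$ is killed by
$\varphi$ or by $\psi$, so $\theta(I)=\varphi(I)\times\psi(I)$. Hence
$T(\theta)=G\times H$. The set $R(\theta)=R(\varphi)\cup R(\psi)$ satisfies
conditions 2--4 and has at most $\rank(G)+\rank(H)=\rank(G\times H)$ elements.

\smallskip
c) Since $\rank(G/N)=\rank(G)$, the composite of $\varphi$ with $G\to G/N$ is
$S$-admissible by \eqref{eq:comp}.

\smallskip
d) Let $F$ be the fixed field of $\ker\varphi$, and identify $\Gal(F/K)$ with
$G$ by means of $\varphi$. Choose an $S'$-admissible $\psi\colon\Gamma_F\to H$.
The primes of $R(\psi)$ lie over distinct primes of $k$, which are outside $S'$
and split completely in $F$. So Lemma 2 applies and gives a lift
$\Psi\colon\Gamma_K\to H\wr G$ of $\varphi$.

The group $T(\Psi)$ contains $H$ by (i), and it projects onto $T(\varphi)=G$ by
\eqref{eq:comp}. Conjugation by an element lying over $g\in G$ carries $H$ to
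the copy of $H$ in coordinate $g$. Hence $T(\Psi)$ contains all these copies,
and $T(\Psi)=H\wr G$. By (ii), $R(\Psi)$ is contained in
$R(\varphi)\cup\{\fq_1,\dots,\fq_r\}$. This set satisfies conditions 2--4, and by
Proposition 1 it has at most $\rank(G)+\rank(H)\le\rank(H\wr G)$ elements. Thus
$\Psi$ is $S$-admissible.
\end{proof}

\begin{remark}
The primes in Dirichlet's theorem are those with trivial class in a finite
abelian group $A$, namely the narrow ray class group modulo $n$ or
$\Pic(F)/n\Pic(F)$. For a reader who grants class field theory, as in \cite{KS},
the theorem is immediate, since these are the primes that split completely in
the class field of $A$. To show that class field theory is not needed, we
recall the classical analytic argument (see Serre \cite[Chapter VI]{SerreC} for
$F=\Q$).

Put $h=|A|$, and omit the primes dividing $n$ if $F$ is a number field. For each
character $\chi$ of $A$, the series $L(s,\chi)$ continues meromorphically and is
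holomorphic at every real $s>0$, except for a simple pole at $s=1$ when $\chi=1$
(Weil \cite[Chapter VII]{Weil}, where this is proved by Fourier analysis). If
$d_\fP$ is the order of $\fP$ in $A$, then
\[
Z(s)=\prod_\chi L(s,\chi)=\prod_\fP\bigl(1-N\fP^{-d_\fP s}\bigr)^{-h/d_\fP}
\]
is a Dirichlet series whose coefficients are at least those of
$\sum_\fP N\fP^{-hs}$. So it diverges at $s=1/h$. By Landau's lemma on Dirichlet
series with nonnegative coefficients, $Z$ has a singularity at some real $s>0$,
and this can only be a simple pole at $s=1$. Taking logarithms gives
\[
h\sum_{d_\fP=1}N\fP^{-s}=\log\frac1{s-1}+O(1)\qquad(s\to1^+),
\]
so the density is $1/h$.
\end{remark}

\begin{remark}
The character $\rho\Psi$ in a) is the composite of $\psi$ with the transfer
$\Gamma_K\to\Gamma_F^{\mathrm{ab}}$. For $x\in\Gal(F/K)$, let $b_x$ be an integer
such that $x^{-1}\zeta=\zeta^{b_x}$ for $\zeta\in\mu_m$. On $\Gamma_F$, the map
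$\gamma\mapsto\psi(t_x^{-1}\gamma t_x)$ is the Kummer character of
$x(\pi)^{b_x}$. Hence the cyclic extension $L/K$ constructed in a) satisfies
\[
LF=F(\sqrt[m]{\beta}),\qquad \beta=\prod_{x\in\Gal(F/K)}x(\pi)^{b_x}.
\]
Radicands of this shape are familiar from the factorization of Gauss sums and
from Saltman's generic cyclic extensions \cite{Saltman}. The advantage of the
transfer here is that it produces $L$ itself, for $\ell=2$ as well as for odd
$\ell$, and that by Lemma 2(iii) none of the ramification of $F/K$ appears
in $L$.
\end{remark}

\end{document}
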